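# Nash equilibrium payoffs for stochastic differential games with directly coupled recursive utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin proved that Nash equilibrium payoffs exist in two-player stochastic differential games whose payoffs solve BSDEs coupled in a special way through a Poisson process. The case of direct coupling was left open. We prove existence for any number of players, with controlled degenerate volatility, both for Lin's coupling and for concave monotone direct couplings. We show that existence fails for general direct couplings, even smooth, convex, monotone and arbitrarily weak ones. When only the drift is controlled and the drivers do not depend on $Z$, mixed strategies restore existence for every Lipschitz coupling. The existence results assume Isaacs conditions.

## 1. Setting and results

### 1.1 The games

There are $n\ge2$ players. Player $i$ uses a predictable control $u^i$ with values in a compact metric space $U_i$. Put $U=\prod_i U_i$. The state solves
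$$dX_t=b(t,X_t,u_t)\,dt+\sigma(t,X_t,u_t)\,dB_t,\qquad X_0=x_0,$$
where $B$ is a $d$-dimensional Brownian motion. Player $i$ maximizes $J_i(u)=Y^i_0$, where $Y_T=\Phi(X_T)\in\mathbb R^n$ and $Y$ solves one of two systems.

With **switching coupling**, $N$ is an independent Poisson process, $\pi$ maps $\{1,\dots,n\}$ to itself, and
$$-dY^j=f_j\big(t,X,Y^j,\,Y^{\pi(j)}+H^{\pi(j)},\,Z^j,u\big)dt-Z^jdB-H^jdN.\tag{S}$$
With **direct coupling**,
$$-dY^j=f_j(t,X,Y^1,\dots,Y^n,Z^j,u)\,dt-Z^jdB.\tag{D}$$

We use the augmented filtration of the noise. All coefficients are continuous, and uniformly Lipschitz in the variables other than $(t,u)$. The functions $b,\sigma,\Phi$ and $f|_{y=0,z=0}$ are bounded.

A *strategy* maps the other players' controls to one's own, with delay. Precisely, there is a finite partition $(r_k)$ of $[0,T]$, depending on the strategy $\alpha$, such that for all $v,v',k$,
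$$\alpha(v)=\alpha(v')\text{ a.e. on }[0,r_{k+1}],\quad\text{a.s. on the event }\{v=v'\text{ a.e. on }[0,r_k]\}.$$
By induction over a common refinement, a profile of strategies determines a unique control.

A profile is an *$\varepsilon$-equilibrium* if no player gains more than $\varepsilon$ by changing strategy. A *Nash equilibrium payoff* is a limit of payoff vectors of $\varepsilon$-equilibria as $\varepsilon\to0$. Payoffs are bounded, so one exists if $\varepsilon$-equilibria exist for all $\varepsilon>0$.

### 1.2 Previous results

Buckdahn, Cardaliaguet and Rainer [3] proved existence, and a characterization, for two players with expected terminal payoffs. Lin extended this to decoupled BSDEs [13], and then to (S) with $n=2$ and $\pi$ the transposition [14]. The introduction of [14] states that the general case of drivers not depending on $H$, which is (D), is open.

Later work treats games without the Isaacs condition [12], public-signal correlated equilibria [1], and the set of all equilibrium payoffs [17]. In those papers each player has an ordinary expected payoff. To my knowledge, [14] remains the best existence theorem for coupled recursive payoffs in this framework.

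The obstacle in (D) is that $Y^i$ does not reduce to a scalar BSDE. Even a single player's problem can be time-inconsistent [8].

### 1.3 New results

Say that $G\in C(U)$ has the *saddle property* if
$$\max_{u^i}\min_{u^{-i}}G=\min_{u^{-i}}\max_{u^i}G\qquad\text{for every }i.$$

**Condition (I$_S$).** For every $j$ and all $t,x,r,r',p,P$, the function
$$u\mapsto\tfrac12\operatorname{tr}(\sigma\sigma^\top P)+p\cdot b+f_j(t,x,r,r',p\sigma,u)$$
has the saddle property.

For (D), fix $(t,x)$. Let $\mathcal A\subset C(U)$ be the closed unital algebra generated by the entries of $\sigma(t,x,\cdot)$ and the functions $f_j(t,x,y,z,\cdot)-f_j(t,x,y,0,\cdot)$. If $f$ does not depend on $z$, let $\mathcal A$ instead consist only of constants.

**Condition (I$_D$).** For all $(t,x)$, the saddle property holds throughout the linear span of $\mathcal A$, the entries of $b$ and $\sigma\sigma^\top$, and the functions $f_j(t,x,y,0,\cdot)$, $y\in\mathbb R^n$.

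It then also holds on the uniform closure $\mathcal L$ of this span.

For example, suppose that $b$, $\sigma\sigma^\top$ and $f|_{z=0}$ are sums of terms each involving one player's control. Then (I$_D$) holds if $f$ does not depend on $z$. It also holds if $\sigma$ and $f-f|_{z=0}$ are controlled by a single player.

**Theorem 1.** *A Nash equilibrium payoff exists in each of the following cases.*

*(a) The coupling is (S), condition (I$_S$) holds, and $f_j(t,x,r,r',z,u)$ is nondecreasing in $r'$.*

*(b) The coupling is (D), condition (I$_D$) holds, and each $f_j$ is concave in $(y,z)$ and nondecreasing in $y_l$ for $l\ne j$.*

Part (a) extends the existence theorem of [14] to $n$ players. Part (b) is the main new result. It requires no ellipticity, no smallness, and no convexity in the state or the controls. The next theorem shows that concavity cannot be dropped, so the question of [14] has a negative answer in general.

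**Theorem 2.** *There is a two-player game (D) satisfying (I$_D$) with no Nash equilibrium payoff. Its state is uncontrolled. Its drivers are smooth, independent of $z$, linear in the controls, convex in $y$, and nondecreasing in the other player's value. Their Lipschitz constant in $y$ can be arbitrarily small.*

A *mixed strategy* is a finitely supported probability on strategies. The players draw privately and independently, and receive the average of $J_i$.

**Theorem 3.** *In (D), assume (I$_D$), that $\sigma$ does not depend on $u$, and that $f$ does not depend on $z$. Then mixed $\varepsilon$-equilibria exist for every $\varepsilon>0$. Neither concavity nor monotonicity is needed.*

Condition (I$_D$) is stronger than a player-by-player Isaacs condition, because the coupling mixes the players' running payoffs. I do not extend the characterization theorem of [14].

**Comparison of conventions with [14].**

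- Our strategies are nonanticipative with delay in the sense of [14]. Theorems 1 and 2 also hold for that larger class. Theorem 1 is proved against arbitrary predictable deviations, and Theorem 2 uses only nonanticipativity at a stopping time. Both proofs work conditionally on an independent initial $\sigma$-field.
- Keeping a term $-H\,dN$ in (D) changes nothing. Then $Y_0$ depends only on the controls on $\{N_T=0\}$, where the equation is (D).
- The arXiv version of [14] allows negative slopes in $r'$. The comparison principle used there needs the monotonicity in (a): with driver $Kr'$ and terminal value $1_{\{N_T=1\}}$, equation (4) below has initial value $KT$.

### 1.4 Standard facts

We use the usual estimates for Lipschitz SDEs and BSDEs [7, 18]. Perturb the terminal value of a BSDE by $\xi$ and its driver by a process $\rho$. The change in the solution satisfies
$$\sup_tE|\delta Y_t|^2+E\!\int(|\delta Z|^2+|\delta H|^2)\,dt\le C\,E\Big[|\xi|^2+\Big(\int|\rho|\,dt\Big)^2\Big].\tag{1}$$
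On an interval of length $h$, at its left endpoint,
$$E|\delta Y|^2\le e^{Ch}E\Big[|\xi|^2+\int|\rho|^2dt\Big].\tag{2}$$
We also use *locality*: on the event that two controls agree up to time $t$, the corresponding states agree up to time $t$.

## 2. Proof of Theorem 2

The two players will act on disjoint events, so neither can react to the other's payoff-relevant action. That non-concave preferences over lotteries can destroy equilibria of finite games goes back to Crawford [5].

Take $T=3$, $U_1=U_2=[-1,1]$ and $\Phi=0$, and call the controls $u,v$. Let $\chi$ be a smooth probability density supported in $(0,1)$. Put $X_t=\int_0^t\chi(s-1)\,dB_s$.

Let $\psi\ge0$ be smooth, bounded and Lipschitz, with $\psi=0$ on $(-\infty,0]$ and $E\psi(X_2)=1$. Let $\phi$ be smooth and convex, with $\phi(r)=r^2$ on $[-2,2]$ and $|\phi'|\le5$. For small $\delta>0$, set
$$\begin{aligned}f_1&=\delta\chi(t)[\phi(y_1-y_2)+5y_2]+\chi(t-2)[\psi(-x)v-5\delta\psi(x)u],\\ f_2&=\delta\chi(t)[\phi(y_1+y_2)+5y_1]+\chi(t-2)[\psi(x)u-5\delta\psi(-x)v].\end{aligned}$$
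These drivers have all the stated properties.

For $t\le1$ define the $[-1,1]$-valued martingales
$$\mu_t=E\Big[\psi(X_2)\!\int_2^3\!\chi(s-2)u_s\,ds\,\Big|\,\mathcal F_t\Big],\qquad \nu_t=E\Big[\psi(-X_2)\!\int_2^3\!\chi(s-2)v_s\,ds\,\Big|\,\mathcal F_t\Big].$$
Write $\|\mu\|^2=E\int_0^1\chi\mu^2dt$. On $[0,1]$ we have $Y^1=\nu+O(\delta)$ and $Y^2=\mu+O(\delta)$, uniformly in $\omega$ and the controls. Substitute this into the equations. The terms with the factor $5$ cancel to first order, which gives
$$J_1=\nu_0+\delta\|\mu-\nu\|^2+O(\delta^2),\qquad J_2=\mu_0+\delta\|\mu+\nu\|^2+O(\delta^2).$$

Let $(u,v)$ be the outcome of an $\varepsilon$-equilibrium. Let $\rho$ be an $\mathcal F_1$-measurable variable with values in $[-1,1]$. Player 1 may play $\rho$ on $(2,3]\times\{X_2>0\}$ and $u$ elsewhere.

This control agrees with $u$ up to the stopping time $2+1_{\{X_2\le0\}}$. By nonanticipativity, Player 2's control is unchanged on $\{X_2\le0\}$. Hence $\nu$ is unchanged, while $\mu_t$ becomes $E[\rho|\mathcal F_t]$. Player 2 has the symmetric option.

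Use $\rho=-\nu_1$ and $\rho=\pm1$ for Player 1, and $\rho=\mu_1$ for Player 2. With $r=C\delta+\varepsilon/\delta$, we get
$$\|\mu-\nu\|^2\ge4\|\nu\|^2-r,\qquad\|\mu+\nu\|^2\ge4\|\mu\|^2-r,\qquad\|\mu-\nu\|^2\ge1-r.\tag{3}$$
The last inequality uses $\|1-\nu\|^2+\|1+\nu\|^2\ge2$.

Adding the first two inequalities gives $\|\mu\|^2+\|\nu\|^2\le r$. The third then gives $1-r\le2r$. This is impossible if $C\delta<1/6$ and $\varepsilon\le\delta/6$. ∎

Since $Y$ is uniformly bounded, truncating the coordinates of $y$ also gives a counterexample with bounded monotone drivers.

## 3. A zero-sum lemma

Let $c$ be a control with values in a compact metric space $\mathsf C$. Consider a state $S=(X,e)$. Here $X$ solves an SDE as in §1.1, and $e$ lies in a finite set and moves to $\pi(e)$ at each jump of $N$. Starting from $S_t=s$, let $\mathcal E^{s,c}_{t,t'}[\xi]=R_t$, where
$$-dR=\varphi(t,S,R,R+H,Z,c)\,dt-Z\,dB-H\,dN,\qquad R_{t'}=\xi.\tag{4}$$
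The scalar driver $\varphi(t,s,r,r',z,c)$ satisfies our standing assumptions and is nondecreasing in $r'$. The case of one regime and no Poisson process is included.

Let $\lambda$ be the intensity of $N$. After compensating $N$, the driver's difference quotients in $H$ are bounded and at least $-\lambda$. Under this condition $\mathcal E$ is nondecreasing in $\xi$, by the comparison theorem of [18].

Let $\mathfrak K^-$ and $\mathfrak K^+$ be families of nonempty Borel subsets of $\mathsf C$. Put
$$G(c)=\tfrac12\operatorname{tr}(\sigma\sigma^\top P)+p\cdot b+\varphi(t,s,r,r',p\sigma,c),$$
and assume that, for all arguments,
$$\sup_{K\in\mathfrak K^-}\inf_KG=\inf_{K\in\mathfrak K^+}\sup_KG=:\mathcal H.\tag{5}$$

Let $t_k=kh$, with $T/h$ an integer, and let $\Psi$ be bounded and Lipschitz. Set $w^\pm_{T/h}=\Psi$ and
$$\begin{aligned}w_k^-(s)&=\sup_{K\in\mathfrak K^-}\inf_c\ \mathcal E^{s,c}_{t_k,t_{k+1}}[w^-_{k+1}(S_{t_{k+1}})],\\ w_k^+(s)&=\inf_{K\in\mathfrak K^+}\sup_c\ \mathcal E^{s,c}_{t_k,t_{k+1}}[w^+_{k+1}(S_{t_{k+1}})].\end{aligned}$$
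Here $c$ ranges over $K$-valued controls depending on the noise increments after $t_k$. By conditioning on the past, the resulting bounds apply to all predictable $K$-valued controls.

**Lemma 4.** *The functions $w_k^\pm$, and the individual evaluations defining them, are bounded and Lipschitz in $x$, uniformly in $h,k,c$. As $h\to0$, $\max_k(w_k^+-w_k^-)^+\to0$ locally uniformly.*

*Proof.* We follow the method of Barles and Souganidis [2].

*Regularity.* By (2), the Lipschitz constants satisfy $\Lambda_k^2\le e^{Ch}(\Lambda_{k+1}^2+Ch)$, so they are bounded.

Pasting nearly optimal controls along countable partitions of the state space shows that, for $l\geq k$, $w_k^\pm(s)$ lies between the infimum and the supremum over all controls of $\mathcal E^{s,c}_{t_k,t_l}[w_l^\pm(S_{t_l})]$. Taking $t_l=T$ gives boundedness. Then (1) gives $|w_k^\pm-w_l^\pm|\le C\sqrt{t_l-t_k}$. Thus every sequence $h\to0$ has a subsequence along which both schemes converge locally uniformly, to limits $w^\pm$.

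*The limit equation.* Let $\phi$ be smooth and bounded, with bounded derivatives. Take terminal value $\phi(t+h,S_{t+h})$ in (4). By Itô's formula, $R-\phi(\cdot,S)$ solves a BSDE with terminal value zero and a driver bounded at the origin. By (1), its solution triple has $L^1(dt\otimes dP)$-norm $O(h^{3/2})$. Consequently
$$\mathcal E^{s,c}_{t,t+h}[\phi(t+h,S_{t+h})]=\phi(t,s)+E\int_t^{t+h}\big(\partial_t\phi(t,s)+G(c_r)\big)dr+o(h),\tag{6}$$
uniformly in $c$ and locally uniformly in $(t,s)$. Here $G$ is evaluated at $\phi_e,\phi_{\pi(e)},D\phi_e,D^2\phi_e$, all taken at $(t,x)$.

Let $w$ be either limit. Suppose $w_e-\phi_e$ has a strict maximum, equal to zero, at an interior point $(t,x)$. We may take $\phi_e$ large away from that point. For $e'\ne e$, choose $\phi_{e'}$ above the approximations of $w_{e'}$ by a positive margin, and as close to $w_{e'}$ at $(t,x)$ as we wish.

Apply monotonicity and (6) at the maximum points for the approximations, after adding the maximum value to $\phi$. In the limit, $\partial_t\phi_e+\mathcal H\ge0$. Minima are treated symmetrically. So both limits are viscosity solutions of
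$$\partial_tw_e+\mathcal H(t,x,e,w_e,w_{\pi(e)},Dw_e,D^2w_e)=0,\qquad w(T)=\Psi.$$

*Comparison.* Suppose $w^+>w^-$ somewhere. Maximize
$$\exp(\kappa t)\big(w_e^+(t,x)-w_e^-(t,x')\big)-\frac{|x-x'|^2}{2\epsilon}-\eta\sqrt{1+|x|^2}-\frac\eta t$$
over $(t,x,x',e)$. For small $\eta$ and $\epsilon$, the maximum is attained with $0<t<T$ and $|x-x'|\le C\epsilon$. Moreover, $D=w_e^+(t,x)-w_e^-(t,x')$ is bounded below by a positive constant.

Maximality in $e$ shows that the corresponding difference in regime $\pi(e)$ is at most $D$. The parabolic theorem on sums [4, Theorem 8.3] and monotonicity in $r'$ now give
$$\kappa D\le2\operatorname{Lip}(\varphi)D+C\big(|x-x'|^2/\epsilon+|x-x'|+\eta\big).$$
For $\kappa>2\operatorname{Lip}(\varphi)$ this is a contradiction as $\epsilon,\eta\to0$. ∎

## 4. Approximate solutions of forward–backward systems

The next lemma is the main tool for Theorem 1(b). It approximately solves forward–backward systems with discontinuous coefficients and degenerate, $z$-dependent volatility. The formulation as a control problem follows Ma and Yong [15], and the smoothing is in the spirit of Krylov [11]. The filtration is Brownian.

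Fix a finite partition $(t_k)$ of $[0,T]$ and a bounded Lipschitz map $\Phi:\mathbb R^m\to\mathbb R^n$. For each $k$ and each label $\hat x\in\mathbb R^m$, let $(\beta,\varsigma,F)_{k,\hat x}$ be Borel functions of $(t,\bar x,\bar y,z)$. Assume that $\varsigma$ is continuous in $z$ and that, uniformly,
$$|\beta|+|\varsigma|\le C,\qquad|F|\le C(1+|\bar y|+|z|).$$

**Lemma 5.** *For every $x_0$ and $\epsilon>0$, there are $y_0\in\mathbb R^n$, square-integrable predictable processes $(\bar x,\bar y,z)$, and countably valued $\mathcal F_{t_k}$-measurable labels $\hat x_k$ with the following property. Define*
$$dx_t=\beta(t,\bar x_t,\bar y_t,z_t)\,dt+\varsigma(t,\bar x_t,\bar y_t,z_t)\,dB_t,\qquad dy_t=-F(t,\bar x_t,\bar y_t,z_t)\,dt+z_t\,dB_t,$$
*using the coefficients indexed by $(k,\hat x_k)$ on $(t_k,t_{k+1}]$. Then*
$$E\Big[\sum_k|\hat x_k-x_{t_k}|^2+\int_0^T\big(|\bar x-x|^2+|\bar y-y|^2\big)dt+|y_T-\Phi(x_T)|^2\Big]\le\epsilon.\tag{7}$$

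*Proof.* Call $W(x,y)\ge0$ *good* if $\sqrt W$ is Lipschitz, $|y|^2\le C(1+W)$, and $\min_yW(x,y)=0$ for every $x$. A good function also satisfies $W\le C(1+|y|^2)$.

Fix an interval $[r,r']$, one triple of coefficients, and a good $W$. For the system started from $(x,y)$ at time $t$, let
$$V_t(x,y)=\inf E\Big[\int_t^{r'}\big(|\bar x_s-x_s|^2+|\bar y_s-y_s|^2\big)ds+W(x_{r'},y_{r'})\Big].$$
The infimum is over square-integrable controls $(\bar x,\bar y,z)$ depending on the increments of $B$ after $t$. Steps 1–3 show that $V_r$ is good.

*Step 1: basic bounds.* For a fixed control, moving the starting point translates the whole trajectory. Hence the square root of the cost is uniformly Lipschitz in $(x,y)$, and so is $\sqrt{V_t}$. The constant control $(x,y,0)$ gives $V_t\le C(1+|y|^2)$.

We have $|F|\le C(1+|y_s|+|z_s|+|\bar y_s-y_s|)$ and $|y_{r'}|^2\le C(1+W)$. The a priori BSDE estimate therefore gives
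$$|y|^2+E\int_t^{r'}(|\bar y|^2+|z|^2)\,ds\le C(1+\text{cost}).\tag{8}$$
In particular, $|y|^2\le C(1+V_t)$.

A nearly optimal control remains nearly optimal at nearby starting points. We may thus paste such controls along a countable partition, and (8) keeps the result square integrable. So $V_{t-\delta}$ is at most the expected running cost of any control on $[t-\delta,t]$, plus the expectation of $V_t$ at the endpoint.

*Step 2: $V_t$ is convex in $y$ for $t<r'$.* Let $y=(y^++y^-)/2$, and take controls $c^\pm$ for the starting points $(x,y^\pm)$. Put $\chi_\delta=\operatorname{sign}(B^1_{t+\delta}-B^1_t)$. On $[t,t+\delta]$, use $\bar x=x$, $\bar y=y$, and the integrand $z$ given by martingale representation of
$$\int_t^{t+\delta}z\,dB=\chi_\delta\,(y^+-y^-)/2.$$
Afterwards use $c^+$ or $c^-$ according to the sign of $\chi_\delta$.

The quantity $E\int_t^{t+\delta}|z|^2ds$ does not depend on $\delta$. So the drift accumulated on this interval is $O(\sqrt\delta)$ in $L^2$, and the running cost there tends to zero. After $t+\delta$, the trajectory differs by $o(1)$ in $L^2$ from that of the selected control started at $(x,y^\pm)$.

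By Blumenthal's zero–one law, $E[\chi_\delta\xi]\to0$ for every integrable functional $\xi$ of the increments after $t$. The total cost therefore tends to the average of the two costs. Thus $V_t$ is midpoint convex in $y$, and convex by continuity.

*Step 3: the minimum is zero.* For $0<\eta\le1$, let $\rho_\eta$ be a mollifier in $(x,y)$ of radius $\eta$. Put
$$\Theta_t=V_t*\rho_\eta+\eta|y|^2,\qquad M(t)=\sup_x\min_y\Theta_t(x,y).$$
Below, $C$ is independent of $\eta$, while $C_\eta$ may depend on it. Neither depends on $t$ or $x$.

Starting at a zero of $W(x,\cdot)$ and using a constant control gives
$$M(t)\le C(r'-t+\eta).\tag{9}$$

Fix $t<r'$. By Steps 1 and 2, $\Theta_t(x,\cdot)$ has a unique minimizer $\theta(x)$, and $|\theta|\le C$. We have $D^2_{yy}\Theta_t\ge2\eta I$, and the derivatives of $\Theta_t$ up to order three are bounded by $C_\eta(1+|y|^2)$. The implicit function theorem gives $|D\theta|+|D^2\theta|\le C_\eta$.

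Fix $x$ and put $y=\theta(x)$. Since $\varsigma$ is bounded and continuous in $z$, Brouwer's theorem and measurable selection give a deterministic function $z_s$, bounded by $C_\eta$, such that
$$z_s=D\theta(x)\,\varsigma(s,x,y,z_s).$$
Use the control $(x,y,z_s)$ on $[t-\delta,t]$, and call the resulting increments $\Delta x,\Delta y$. The stochastic integrals in $\Delta y-D\theta(x)\Delta x$ cancel. Hence
$$\|y+\Delta y-\theta(x+\Delta x)\|_4\le C_\eta\delta.$$
Since $D_y\Theta_t$ vanishes on the graph of $\theta$, Taylor's formula gives
$$E\,\Theta_t(x+\Delta x,y+\Delta y)\le M(t)+C_\eta\delta^2.\tag{10}$$

Now use this same control from every starting point within distance $\eta$ of $(x,y)$. The increments are unchanged, and the running cost is at most $2\eta^2\delta+C_\eta\delta^2$. Averaging the inequality of Step 1 against $\rho_\eta$ yields
$$(V_{t-\delta}*\rho_\eta)(x,y)\le E(V_t*\rho_\eta)(x+\Delta x,y+\Delta y)+2\eta^2\delta+C_\eta\delta^2.\tag{11}$$
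Also, since $|y|\le C$,
$$E|y+\Delta y|^2\ge|y|^2+\int_{t-\delta}^t\big(|z_s|^2-C(1+|z_s|)\big)ds\ge|y|^2-C\delta.\tag{12}$$

Combining (10)–(12) and taking the supremum over $x$ gives
$$M(t-\delta)\le M(t)+C\eta\delta+C_\eta\delta^2.$$
Iterate from $r'-\delta$ down to $r$, use (9), and let $\delta\to0$. This gives $M(r)\le C\eta$. Since $\sqrt{V_r}$ is Lipschitz, $V_r\le2\Theta_r+C\eta^2$. Letting $\eta\to0$ shows that $\min_yV_r(x,y)=0$. Thus $V_r$ is good.

*Step 4: all intervals.* Start at time $T$ with the good function $|y-\Phi(x)|^2$. Given a good $W_{k+1}$, let $V^{k,\hat x}$ be the value at $t_k$ of the problem on $[t_k,t_{k+1}]$ with label $\hat x$. Put
$$W_k(x,y)=\inf_{\hat x}\big\{|\hat x-x|^2+V^{k,\hat x}(x,y)\big\}.$$
The constants in Step 1 are uniform in $\hat x$, and we may choose $\hat x=x$. Hence $W_k$ is good.

Choose $y_0$ with $W_0(x_0,y_0)=0$. Pasting nearly optimal labels and controls as in Step 1 gives (7). ∎

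## 5. Proof of Theorem 1

Fix $\varepsilon>0$. We bound each payoff above by a scalar payoff depending on an auxiliary control $q$. We then construct a play along which these bounds are nearly equalities and every player secures their zero-sum value. Threats of punishment, as in [3], sustain that play.

### Step 1: scalar upper bounds

We construct a compact set $\mathsf C=U\times Q$ and a diffusion $X^*$ controlled by $c=(u,q)$. For each $i$ we construct a problem as in §3, with state $S^i=(X^*,e^i)$, satisfying (5). Its payoff $L_i$ will satisfy
$$J_i(u)\le L_i(u,q)+\varepsilon\qquad\text{for all }u,q.\tag{13}$$

**Case (a).** Let $Q$ be a point, $X^*=X$, and $e^i_t=\pi^{N_t}(i)$. As in [14, 16], the process $R_t=Y_t^{e^i_t}$ solves (4) with driver $f_e$ and terminal function $\Phi_e$. Indeed, between jumps it follows the equation of $Y^e$, and at a jump it moves to $Y_-^{\pi(e)}+H^{\pi(e)}$. So $L_i=J_i$.

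Let $\mathfrak K_i^-$ consist of the sets fixing $u^i$, and $\mathfrak K_i^+$ of the sets fixing $u^{-i}$. Then (5) is (I$_S$).

**Case (b).** Mollifying $f$ in $(y,z)$ preserves all the hypotheses, since $\mathcal A$ and $\mathcal L$ are closed. It changes the payoffs by a uniformly small amount. So assume $f$ is mollified. Its first derivatives in $(y,z)$ are then bounded, continuous, and Lipschitz in $x$.

Let $Q$ be the product of the closed balls of radius $M$ in $\mathbb R^n$ and $\mathbb R^{n\times d}$. Write $\mathsf p$ for the projections onto these balls. For $q=(q_1,q_2)\in Q$, write the tangent plane of $f_j$ at $(y,z)=(q_1,q_2^j)$ as
$$(y,z)\mapsto g_j+\sum_la_{jl}y_l+\vartheta_j\cdot z.$$
Its coefficients depend on $(t,x,u,q)$.

We use a matrix version of concave duality for BSDEs [7]. Define
$$d\Gamma_{il}=\sum_j\Gamma_{ij}a_{jl}\,dt+\Gamma_{il}\vartheta_l\cdot dB,\qquad\Gamma_0=I,$$
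$$L_i^0(u,q)=E\sum_j\Big[\Gamma_{ij}(T)\Phi_j(X_T)+\int_0^T\Gamma_{ij}g_j\,dt\Big].$$
Each moment of $\sup_t|\Gamma_t|$ is bounded independently of $M,u,q$. Also $\Gamma_{il}\ge0$. To see this, divide $\Gamma_{il}$ by the stochastic exponential of $\int(a_{ll}dt+\vartheta_l\cdot dB)$. What remains is a linear ODE with nonnegative coefficients, because $a_{jl}\ge0$ for $j\ne l$.

Itô's formula for $\sum_j\Gamma_{ij}Y^j$ gives
$$L_i^0-J_i=E\int_0^T\sum_j\Gamma_{ij}\Big(g_j+\sum_la_{jl}Y^l+\vartheta_j\cdot Z^j-f_j(t,X,Y,Z^j,u)\Big)dt.$$
Each bracket is nonnegative by concavity, and is at most $C|q-(Y,Z)|$. By Hölder's inequality,
$$0\le L_i^0(u,q)-J_i(u)\le C_0\|q-(Y,Z)\|_{L^{3/2}(dt\otimes dP)},\tag{14}$$
where $C_0$ is independent of $M$.

The uniform $L^2$ bound on $(Y,Z)$ gives $\|\mathsf p(Y,Z)-(Y,Z)\|_{L^{3/2}}\le CM^{-1/3}$. Fix $M$ so that this is at most $\varepsilon/C_0$.

Next, truncate the entries of $\Gamma$ at a large level wherever they appear in the coefficients or the payoff. Let $X^*=(X,\Gamma)$ be the resulting state and $L_i$ the resulting payoff. By the moment bounds, we can choose the level so that $|L_i-L_i^0|\le\varepsilon$ for all controls. This is a problem as in §3, with one regime, and (13) holds.

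Let $\mathfrak K_i^-$ and $\mathfrak K_i^+$ consist, respectively, of the sets
$$\{c:u^i=\kappa(q_1)\}\qquad\text{and}\qquad\{c:q_1=y,\ u^{-i}=v,\ q_2=\psi(u^i)\},$$
where $\kappa,\psi$ are Borel maps and $y,v$ are constants. By measurable selection, the two sides of (5) are
$$\min_{q_1}\max_{u^i}\min_{u^{-i}}\min_{q_2}G\qquad\text{and}\qquad\min_{q_1}\min_{u^{-i}}\max_{u^i}\min_{q_2}G.$$

Fix $q_1$, and split $f=f|_{z=0}+(f-f|_{z=0})$. As a function of $u$, $G$ is then the sum of an element of $\mathcal L$ independent of $q_2$ and an element of $\mathcal A$ depending continuously on $q_2$. A closed subalgebra of $C(U)$ is closed under finite minima, hence under minima of compact families. So $\min_{q_2}G\in\mathcal L$, and (I$_D$) gives (5).

### Step 2: the equilibrium play

Fix a step $h$, and let $w_k^{i,\pm}$ be the functions of §3 for player $i$. For each state $s$, choose sets $K_k^{i,\pm}(s)$ that are $h^3$-optimal in their definitions.

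We construct a control $c=(u,q)$ and countably valued $\mathcal F_{t_k}$-measurable variables $\hat x_k$ such that, for all $i$ and $k$,
$$c_t\in K_k^{i,-}(\hat x_k,e^i_{t_k})\text{ on }(t_k,t_{k+1}],\qquad\|\hat x_k-X^*_{t_k}\|_2\le h^3,\qquad L_i(c)\le J_i(u)+3\varepsilon.\tag{15}$$

In case (a), let $\hat x_k$ be $X_{t_k}$ rounded to a fine lattice. Each player uses the action prescribed by their set.

In case (b), the sets $K_k^{i,-}(\hat x)$, $1\le i\le n$, together prescribe a Borel map $u=\kappa_{k,\hat x}(q_1)$. Put
$$c=(u,q)=\big(\kappa_{k,\hat x}(\mathsf p\bar y),\ \mathsf p\bar y,\ \mathsf pz\big).$$
Apply Lemma 5, taking for $\beta,\varsigma$ the coefficients of $X^*$ at $(t,\bar x,c)$, and $F=f(t,\bar x,\bar y,z,u)$. Here $f$ and $\Phi$ use only the $X$-component of the state. Note that $\varsigma$ is continuous in $z$, since $u$ does not depend on $z$.

Let $X^*,Y,Z$ be the true processes for the resulting control $c$. By (7), Gronwall's lemma and (1),
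$$\sup_t\|X_t^*-x_t\|_2+\|(Y,Z)-(\bar y,z)\|_{L^2(dt\otimes dP)}\le C\sqrt\epsilon.$$
For small $\epsilon$, (15) follows from (14) and the choice of $M$.

Now fix $i$ and drop it from the notation. Let $R$ solve (4) under $c$, so that $R_0=L_i(c)$. Put $\Delta_k=(w_k^-(S_{t_k})-R_{t_k})^+$. By (15), the Lipschitz bound of Lemma 4, comparison and (2),
$$\|\Delta_k\|_2\le e^{Ch}\|\Delta_{k+1}\|_2+Ch^3.$$
Hence $\|\Delta_k\|_2\le Ch^2$, and
$$\big\|\max_k\Delta_k\big\|_2\le Ch.\tag{16}$$

### Step 3: punishment

Each player follows $u$ until the first grid time $\tau$ by which another player has departed from $u$ on a set of times of positive measure. Put $\tau=T$ if there is no such time. Let $i$ be the smallest index of a player who has departed.

The others keep track of an auxiliary control $q'$, equal to $q$ up to $\tau$. They also track the state $S'=(X^{*\prime},e^i)$ generated by $q'$ and the actual control $u'$.

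At each $t_k\ge\tau$, they round $X^{*\prime}_{t_k}$ to a lattice point within distance $h^3$, and select the corresponding set $K_k^{i,+}$. This set prescribes their actions on the next interval. It also determines $q'$ there from player $i$'s control. They need $q'$ only to compute the state at the next grid time, so these rules are strategies with delay. If everyone follows them, the outcome is $u$.

Suppose only player $i$ deviates, using any predictable control. Let $R'$ solve (4) under $c'=(u',q')$. Backward induction on the events $\{\tau\le t_k\}$ gives
$$R'_\tau\le w^+_{\tau/h}(S'_\tau)+Ch^2.\tag{17}$$

The controls $c,c'$, and hence the states, agree up to $\tau-h$. The largest increment of either diffusion over a grid interval has fourth moment at most $(T/h)\,Ch^2$. Thus $\|X^{*\prime}_\tau-X^*_\tau\|_2\le Ch^{1/4}$.

Also, $\sup_t|X_t^*|$ is bounded in $L^2$ uniformly in $h$. Combining (16), (17) and Lemma 4 therefore gives
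$$\|(R'_\tau-R_\tau)^+\|_2=o(1)\qquad(h\to0),$$
uniformly over deviations.

On $[0,\tau]$, evaluate the drivers for $c$ and $c'$ at the solution $(R,Z,H)$ of (4) under $c$. They differ by at most
$$C(1+|R|+|Z|+|H|)\,1_{(\tau-h,\tau]}.$$
The time integral of this bound has $L^2$-norm $O(\sqrt h)$. Comparison and (1) on $[0,\tau]$ give $R'_0\le R_0+o(1)$. Finally, by (13) and (15),
$$J_i(u')\le R'_0+\varepsilon\le R_0+\varepsilon+o(1)\le J_i(u)+4\varepsilon+o(1).$$
For small $h$, the profile is a $5\varepsilon$-equilibrium. ∎

## 6. Proof of Theorem 3

We construct a finite game and transfer one of its mixed equilibria to the differential game. Fix $\varepsilon>0$.

### Step 1: finitely many evaluation dates

For all controls, $Y$ stays in a fixed cube. Interpolate $f$ multilinearly in $y$ on a fine lattice in that cube, and compose with the projection onto the cube. This gives a finite sum
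$$\tilde f(t,x,y,u)=\sum_l\chi_l(y)f(t,x,y_l,u).$$
It is uniformly close to $f$ on the cube, and its Lipschitz constant is bounded independently of the mesh.

Append the integrals $\int_0^tf(s,X_s,y_l,u_s)\,ds$ to the state, and keep the names $X,b,\sigma$. By (I$_D$), the function $p\cdot b(t,x,\cdot)$ has the saddle property for every $p$.

Take dates $r_j=jT/m$. Define $\hat Y_m=\Phi(X_T)$ and
$$\hat Y_j=E\Big[\hat Y_{j+1}+\int_{r_j}^{r_{j+1}}\tilde f(t,X_t,\hat Y_{j+1},u_t)\,dt\,\Big|\,\mathcal F_{r_j}\Big].$$
Since $E\int|Z|^2dt\le C$, we have $\sum_jE\int_{r_j}^{r_{j+1}}|Y_t-Y_{r_{j+1}}|^2dt\le C/m$. By the discrete Gronwall lemma, we can fix the lattice and $m$ so that $|\hat Y_0-Y_0|\le\varepsilon$ for all controls.

In terms of the enlarged state, the recursion reads
$$\hat Y_j=E[g(X_{r_j},X_{r_{j+1}},\hat Y_{j+1})\mid\mathcal F_{r_j}].\tag{18}$$
The $\hat Y_j$ and the appended coordinates are bounded, so we may take $g$ bounded and Lipschitz.

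For any adapted sequence $(X_{r_j})$, denote the resulting $\hat Y_0$ by $\mathcal J(X)$. The map $\mathcal J$ is Lipschitz for the norm $\max_j\|X_{r_j}\|_2$. From now on constants may depend on $g$ and $m$.

### Step 2: the finite game

Take a grid $t_k=kh$ refining $(r_j)$, with $h<1$, and finite $h$-nets $U_i^h\subset U_i$.

Let $\xi_k$ be a centered, finitely valued function of $\Delta B_k=B_{t_{k+1}}-B_{t_k}$. Choose it so that $E|\xi_k-\Delta B_k|^2\le h^2$ and each of its values has probability at most $h$. Define
$$\hat X_{k+1}=\hat X_k+h\,b(t_k,\hat X_k,\hat u_k)+\sigma(t_k,\hat X_k)\xi_k,\qquad\hat X_0=X_0.$$

A *plan* for player $i$ selects the *virtual action* $\hat u_k^i\in U_i^h$ as a function of the earlier $\xi$'s and the others' earlier virtual actions. With payoffs $\mathcal J(\hat X)$, this is a finite game. By Nash's theorem it has a mixed equilibrium $\mu$.

An *extended plan* may use the entire Brownian path up to $t_k$ in place of the earlier $\xi$'s.

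**Claim.** An extended plan gains at most $C\sqrt h$ against $\mu$.

*Proof.* We use conditional sampling, as in [9]. For each possible word $(\xi_0,\dots,\xi_k)$, independently sample a Brownian increment path on $[t_k,t_{k+1}]$, conditioned on the word's last letter. Concatenating along prefixes assigns a path to each word. Feeding these paths to the extended plan produces a random ordinary plan, whose law does not depend on the opponents' plans.

Fix the opponents' plans. Regard the variables in (18) for the extended plan as functions of the Brownian path. The state along a word under the sampled plan equals the state along the assigned path under the extended plan.

Fix a word ending at $r_j$, and condition on its assigned path. Average the integrand in (18) over the paths assigned to its extensions up to $r_{j+1}$, weighting by their probabilities. The mean of this average is $\hat Y_j$, evaluated at the given path.

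Group the extensions by their first new letter. The groups are independent, bounded, and have weights at most $h$. The variance of the average is therefore at most $Ch$.

Backward induction over the $m$ dates shows that the payoffs of the sampled and extended plans differ by at most $C\sqrt h$ in mean. Average over $\mu^{-i}$. Since no ordinary plan gains against $\mu$, the claim follows. ∎

### Step 3: from plans to strategies

Define a player's *signal* in step $k$ to be the net point $a$ if their control equals $a$ a.e. on some interval $(t_k,t_k+\delta)$. Otherwise the signal is a fixed default point of the net. Signals are $\mathcal F_{t_k}$-measurable, by right continuity. Call a player *regular* in a step if their control equals their signal a.e. throughout that step.

Up to and including the first step in which someone is irregular, virtual actions are defined to be the signals. During these steps, each player constantly plays the action prescribed by their plan.

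After that step, let $i$ be the first irregular player, taking the smallest index in case of a tie. The others use the extremal shift rule of Krasovskii and Subbotin [10]. At time $t_k$ they put $p=X_{t_k}-\hat X_k$. By a fixed Borel selection, they choose $(a^*,v^*)\in U_i\times U_{-i}$ such that
$$p\cdot b(t_k,X_{t_k},a,v^*)\le p\cdot b(t_k,X_{t_k},a^*,v)\qquad\text{for all }a,v.\tag{19}$$
This is possible by the saddle property.

Player $i$'s virtual action is now defined to be a nearest net point to $a^*$. The other virtual actions are still the signals. Each other player plays their plan's action for time $h^2$, and then their component of $v^*$.

These rules turn each plan into a strategy with delay, and $\mu$ into a profile of mixed strategies.

Suppose at most one player deviates, and put $D_k=E|X_{t_k}-\hat X_k|^2$. Expanding the square gives
$$D_{k+1}\le(1+Ch)D_k+h\,o(1)+Ch\,P(k\text{ is the first irregular step}).\tag{20}$$
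Here are the contributions to (20).

- The martingale terms contribute $ChD_k+h\,o(1)$, because $\sigma$ is uncontrolled.
- Before the first irregular step, real and virtual actions coincide.
- In that step, we use only the boundedness of $b$.
- After it, the leading drift term is nonpositive by (19).

The remaining errors come from the nets, the signalling intervals, and freezing $(t,X_t)$. They are $h\,o(1)$ uniformly, by local uniform continuity of the coefficients and the moment bounds on the state.

Summing (20) gives $\max_kD_k=o(1)$. Therefore, uniformly over plans and unilateral deviations,
$$|J(u)-\mathcal J(\hat X)|\le\varepsilon+o(1).\tag{21}$$

### Step 4: every deviation induces an extended plan

Fix any strategy of player $i$. For a deterministic sequence $\hat v$ of opponents' virtual actions, run it against the strategies built from the plans that always prescribe $\hat v$. Let $\rho_k(\hat v)$ be the resulting virtual action of player $i$. It is $\mathcal F_{t_k}$-measurable.

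Compare runs against any two profiles of opponents' plans. Consider the event that the opponents' virtual actions agree before step $k$. On this event, locality and induction over a common refinement of the partitions show that all real controls agree up to $t_k$. Because player $i$'s strategy has a delay, that player's controls also agree slightly beyond $t_k$. So player $i$'s virtual actions in step $k$ agree.

Thus $\rho_k$ depends on $\hat v$ only through $\hat v_0,\dots,\hat v_{k-1}$. The single extended plan $\rho$ reproduces the deviator's virtual actions against every profile of opponents' plans. By (21) and the claim, the deviation gains at most $2\varepsilon+o(1)$. Taking $h$ small completes the proof. ∎

Theorem 3 applies to the game of Theorem 2. That game therefore has an equilibrium payoff in mixed strategies, but none in the pure strategies of [14]. It also applies to interdependent Lipschitz stochastic differential utilities of Duffie–Epstein type [6]. I do not know whether Theorem 3 extends to controlled volatility or to drivers depending on $Z$.
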